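# When the Cousineau–Dowek embedding terminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cousineau and Dowek embed every functional pure type system P in a λΠ-calculus modulo rewriting, λΠ_P. They prove the embedding conservative provided that λΠ_P terminates. We determine exactly when it terminates, by a condition on the axioms and rules of P. Once uninhabited sorts are deleted, λΠ_P terminates if and only if P does. Without this deletion the equivalence is false. For finite specifications, termination of P and termination of λΠ_P are both decidable in polynomial time.

## 1. Results

Let P = (S, Ax, R) be a functional pure type system (PTS). Write s⁺ for the sort with (s, s⁺) ∈ Ax. If there is none, s is a *top sort*. The calculus λΠ_P of [CD] has the constants

- U_s : Type and ε_s : U_s → Type, for each sort s;
- ṡ : U_{s⁺}, for each non-top sort s;
- π_{ijk} : ΠX:U_i. (ε_i X → U_j) → U_k, for each rule (i,j,k).

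Its rewrite rules are

ε_{s⁺} ṡ ⟶ U_s and ε_k (π_{ijk} X Y) ⟶ Πx:ε_i X. ε_j (Y x).

A calculus *terminates* if every term typable in some context is strongly normalizing. Reduction is allowed inside annotations. In λΠ_P it comprises both β and the rewrite rules.

### Previous results

Cousineau and Dowek [CD] prove that λΠ_P is confluent, that Γ ⊢ M : A implies ‖Γ‖ ⊢ |M| : ‖A‖, and that M ⟶ M′ implies |M| ⟶⁺ |M′|. Hence P terminates if λΠ_P does. Their main theorem says that, *if λΠ_P terminates*, then ‖A‖ has a closed inhabitant exactly when A has one.

Assaf [A] proves conservativity of inhabitation without this hypothesis. He leaves open whether termination of P implies that of λΠ_P. Dowek [D] proves termination of β-reduction for particular theories, including simple type theory and the Calculus of Constructions, by building a model for each. Felicissimo [F] avoids the question by changing the encoding.

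For PTSs themselves, Melliès and Werner [MW] give a semantic sufficient condition for termination. Barthe [B] and Roux and van Doorn [RD] show that certain extensions preserve weak normalization. A recent preprint [O] proves that every weakly normalizing PTS is strongly normalizing. That theorem assumes weak normalization of the whole system, so it does not settle the question for λΠ_P.

### The criterion

Define a graph G on S. Each rule (i,j,k) gives a *positive* edge j → k and a *negative* edge i → k, both labelled by the rule. Paths are directed, may be empty, and may repeat vertices. A path is *even* or *odd* according to its number of negative edges, and *positive* if it has none. "Component" means strongly connected component.

For X ⊆ S put

- Pos(X) = the set of ends of positive paths starting at some s⁺ with s ∈ X;
- Dom(X) = { i : (i,j,k) ∈ R for some j, k ∈ X }.

For a component C of G, let G_C be the following subgraph, with vertex set Pos(C). For each rule (i,j,k) with j ∈ Pos(C), it contains the edge j → k, and also the edge i → k if i ∈ Pos(C). A vertex is *mixed* if it has both an even and an odd path in G_C to Dom(C).

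**Definition.** An *obstruction* is a component C of G together with a component D of G_C such that:

- **(O1)** C contains an odd closed path, and contains all three sorts of some rule;
- **(O2)** D contains a negative edge of G_C, and Pos(D) ∩ Dom(D) ≠ ∅;
- **(O3)** the vertices of D are mixed.

A sort s is *inhabited* if Γ ⊢ T : s for some Γ and T. A term whose type is a top sort is a sort or a product. So the inhabited sorts form the least set that contains the sorts occurring in axioms, and contains k whenever it contains i and j with (i,j,k) ∈ R.

Let P° be P without its uninhabited sorts and the rules mentioning them. It has the same derivable judgments as P.

**Main Theorem.** *Let P be a functional PTS.*

1. *λΠ_P terminates if and only if P has no obstruction.*
2. *P terminates if and only if P° has no obstruction.*
3. *P terminates if and only if λΠ_{P°} terminates.*
4. *There is a terminating P such that λΠ_P does not terminate.*
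5. *For finite P, termination of P and of λΠ_P are decidable in polynomial time.*

When all sorts are inhabited, the embedding therefore preserves and reflects termination as well as inhabitation. The part about inhabitation is due to [CD] and [A]. To our knowledge, the five statements above are new.

We prove three propositions.

- **Proposition A.** If P has no obstruction, then P terminates.
- **Proposition B.** If P has no obstruction, then λΠ_P terminates.
- **Proposition C.** If P has an obstruction, then λΠ_P does not terminate. If moreover all its sorts are inhabited, then P does not terminate.

They give items 1–3. Item 5 follows because the criterion only involves reachability in graphs, with parity.

For item 4, take sorts ∗, □, ◇, the axiom ∗ : □, and the rules (∗,∗,∗), (□,∗,∗), (◇,□,∗). The sort ◇ is uninhabited, so P° is System F. But C = D = {∗} is an obstruction of P.

**Examples.** Girard's system U⁻ has the obstruction ({∗},{□}).

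Consider next the Calculus of Constructions with infinitely many universes. It has axioms n : n+1 for n ≥ 0, rules (i,0,0), and rules (i,j,max(i,j)) for j ≥ 1. The graph G is strongly connected, and the components of G_C are the singletons {n} with n ≥ 1. Sorts in Dom({n}) are at most n, while sorts in Pos({n}) exceed n. So its encoding terminates.

### Credit for the method

The architecture of Propositions A and C follows the strategy of [O]. From it come the signed graph, the induction on components, the three kinds of model, observation tables built in alternating stages, and the exclusion of a graph configuration by a paradox built with wrappers.

The new ingredient is the class H of Section 2. It lets these models be built and proved sound *without any normalization hypothesis*, which is what produces a criterion. We also give a short direct version of the paradox.

Section 5 adapts Assaf's completion and inverse translation. No theorem of [O] or [A] is used.

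## 2. Hereditary termination

We use the standard metatheory of functional PTSs [Ba]: confluence, generation, thinning, substitution, subject reduction, and uniqueness of types up to conversion ≡.

A *term* is a typable term in a context. A *type* is either a top sort, or a term whose type is a sort, called *its sort*. Write nf(M) for the normal form of M and nt(M) for the normal form of its type, when they exist. A term is *neutral* if it has the form x N₁…N_n.

The *level* of a term is the sort of its type. A term whose type is a top sort has no level. Levels are invariant under reduction and substitution.

In an application FN, the levels of N, FN and F, in this order, form a rule. So there is a positive path from the level of a neutral term to the level of its head variable. In particular:

**(L)** The head of a neutral type with sort in X has level in Pos(X).

**Definition.** H is the least class of terms that contains the typable sorts, and contains any other term M for which:

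1. the immediate subterms and one-step reducts of M are in H;
2. nt(M) exists, and is a sort or is in H;
3. if M = FN and nt(F) = Πx:A.B, then B[N/x] ∈ H.

Bodies of binders are taken in the extended context. Descending from a term to its type, as in clause 2, goes back to [DHW].

Call the terms required to be in H by these clauses the *predecessors* of M. There are finitely many, so each M ∈ H has a finite *height*, greater than that of its predecessors. Elements of H are strongly normalizing.

Predecessors are unaffected by enlarging the context, renaming variables, or replacing a declared type by a convertible one. The same therefore holds for height and for membership in H.

A typable application FN is *ready* if F, N ∈ H and clause 3 holds. Readiness is preserved by reducing F or N. A ready application satisfies clause 2, since nt(FN) = nf(B[N/x]).

Write M ▷ M′ when M = (λx:A.L) N U₁…U_n, M′ = L[N/x] U₁…U_n, and (λx:A.L) N is ready.

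**Lemma 1.**

(a) A typable Πx:A.L or λx:A.L with A, L ∈ H is in H.

(b) A variable whose type is in H is in H. A ready neutral application is in H.

(c) If M ▷ M′ and M′ ∈ H, then M ∈ H.

*Proof.* (a) Induct on the sum of the maximal reduction lengths of A and L. The type of a product is a sort. The normal type of the abstraction is Πx:nf(A).nt(L), which is in H by the product case.

(b) The first claim is immediate. For the second, induct on the reduction lengths of the two immediate subterms. Every reduct is again ready and neutral.

(c) Induct on n, and then on the sum of the reduction lengths of λx:A.L, N and the U_l. A one-step reduct of M is either M′, or a term M₁ with M₁ ▷ M₁′ and M′ ⟶* M₁′. So all reducts are in H.

If n = 0, the other conditions follow from readiness. If n > 0, write M = FU_n and M′ = F′U_n. Then F ∈ H by induction and U_n ∈ H. Clauses 2 and 3 are the same for M as for M′. ∎

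Consider the following property of a sort s.

**Sub(s).** If Γ ⊢ N : A : s, N ∈ H, and M ∈ H in the context Γ, x:A, then M[N/x] ∈ H.

**Lemma 2.** If Sub(s) holds, then every typable FN with F, N ∈ H and N of level s is in H. If Sub(s) holds for all s, then every term is in H.

*Proof.* We have nt(F) = Πx:A.B ∈ H. So B ∈ H, and FN is ready by Sub(s). Now induct on the reduction lengths of F and N. A root reduct is in H by Sub(s).

The second claim follows by induction on derivations, using the first claim and Lemma 1. One shows simultaneously that all declared types are in H. ∎

## 3. Reducibility for one component

We begin the proof of Proposition A. A derivation uses only a finite part of P. An obstruction of that part extends to an obstruction of P, by enlarging C and D to components. So we may assume that P is finite.

Fix a component C of G. A sort is *lower* if it is outside C and has a path to C. It is *outer* if it has no path to C. By Lemma 2 and induction on components, it suffices to prove Sub(s) for s ∈ C, assuming Sub for all lower sorts.

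Let Ω be an infinite context whose finite prefixes are well formed, and in which every Ω-type having a sort is declared infinitely often. An *Ω-term* is a term over some prefix. By enumeration, we can construct Ω beginning with any given finite context. Let H_Ω be the set of Ω-terms in H.

A *candidate* is a set X ⊆ H_Ω such that:

- X contains the neutral terms, sorts and products of H_Ω;
- M ▷ M′ and M′ ∈ X imply M ∈ X.

The candidates form a complete lattice Cand. By Lemma 1(c), its top element is H_Ω.

For any family of triples (T, N, Y) with Y ∈ Cand, the set

{ F ∈ H_Ω : for each triple, if F : T and FN is ready, then FN ∈ Y }  (1)

is a candidate. It contains the neutral terms by Lemma 1(b), and sorts and products cannot be applied. If F ▷ F′ with F′ in the set and FN ready, then F′N is ready and FN ▷ F′N. This gives the second condition.

### Models

A *model* first assigns to each Ω-type T a nonempty set V(T), invariant under conversion.

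Let Γ be a finite extension of Ω. An *environment* e = (σ,ρ) for Γ consists of a well-typed substitution σ of Ω-terms for the variables of Γ, and values ρ(x) ∈ V(Aσ) for x:A in Γ. We write e[x ↦ N,v] for an extension of e.

The model also assigns a candidate ⟨T⟩_e to each normal type T over Ω,Γ. This candidate must be unchanged when e is extended.

Call e *valid* if, for each x:A in Γ:

- nf(A) exists and σ(x) ∈ ⟨nf(A)⟩_e;
- σ(x) is a variable if the level of x is outer.

Call M ∈ H *sound* if Mσ ∈ ⟨nt(M)⟩_e for every valid e.

A model must satisfy three conditions.

**(M1)** ⟨T⟩_e = H_Ω unless T has a sort in C.

**(M2)** Let Πx:A.B be normal with sort in C, and let F ∈ H_Ω have type (Πx:A.B)σ. Then F ∈ ⟨Πx:A.B⟩_e if and only if FN ∈ ⟨B⟩_{e[x ↦ N,v]} for all v ∈ V(Aσ) and all N ∈ ⟨A⟩_e with FN ready.

**(M3)** Let Πx:A.B be normal, with its sort and the sort of B in C. Let N : A be normal with B[N/x] ∈ H. Suppose that all terms of height at most that of B[N/x] are sound. Then for every valid e and every Ω-term N′ ≡ Nσ there is v ∈ V(Aσ) with

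⟨B⟩_{e[x ↦ N′,v]} ⊆ ⟨nf(B[N/x])⟩_e.

**Lemma 3.** In a model, every M ∈ H is sound. Consequently Sub(s) holds for s ∈ C.

*Proof.* Induct on the height of M, for all Γ at once. Fix a valid e. Sorts and variables are immediate.

*Binders.* Let M be Πx:A.L or λx:A.L. By induction, Aσ ∈ H_Ω. Choose y : Aσ declared in Ω after a prefix that types Mσ. By Lemma 1(b), y lies in every candidate, so e[x ↦ y,v] is valid for any v. By induction, Lσ[y/x] ∈ H_Ω. Renaming and Lemma 1(a) give Mσ ∈ H_Ω.

This suffices unless M is an abstraction of level in C. In that case the level of x is not outer. If N ∈ ⟨nf(A)⟩_e and (Mσ)N is ready, then e′ = e[x ↦ N,v] is valid for any v, and

(Mσ)N ▷ Lσ[N/x] ∈ ⟨nt(L)⟩_{e′}.

We conclude by (M2).

*Applications.* Let M = FN and nt(F) = Πx:A.B. By induction, Fσ, Nσ and (B[N/x])σ are in H_Ω. The normal type of Fσ is Πx:nf(Aσ).nf(Bσ), and nf(Bσ)[Nσ/x] is a reduct of (B[N/x])σ. So Mσ is ready. By induction, so are the instances of the shorter applications along the spine of M.

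If M has a head redex, with head reduct M′, then Mσ ▷ M′σ, and we conclude by induction. Otherwise M is neutral. Let (i,j,k) be the levels of N, M and F.

- If k is outer, so is the level of the head variable. Then Mσ is ready and neutral, so it lies in every candidate.
- If k is lower, so are i and j. Lemma 2 and (M1) apply.
- If k ∈ C, then induction and (M2) give Mσ ∈ ⟨B⟩_{e[x ↦ Nσ,v]} for every v. If j ∉ C, conclude by (M1). If j ∈ C, apply (M3) to nf(N). Its hypothesis holds because B[nf(N)/x] is a reduct of B[N/x], and so has smaller height than M.

To prove Sub(s), let Ω begin with the given context. Soundness of N for the empty environment shows that x ↦ N,v is valid. Soundness of M then gives M[N/x] ∈ H. ∎

## 4. Construction of the models

There are three cases. Together with Lemma 3, they prove Proposition A.

### 4.1. C has no odd closed path

Colour C with two colours, so that positive edges preserve colour and negative edges change it. Let each V(T) be a singleton.

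Given candidates (X_s) for s ∈ C, put X_s = H_Ω for s ∉ C. For k ∈ C, define Ψ(X)_k as the set of F ∈ H_Ω with the following property: if FN is ready, the levels of N, FN, F are (i,j,k), and N ∈ X_i, then FN ∈ X_j. This set has the form (1).

Order the families by inclusion on one colour and by reverse inclusion on the other. Then Ψ is monotone, so it has a fixed point X by Tarski's theorem. Put ⟨T⟩_e = X_s for T of sort s, and H_Ω for a top sort.

Conditions (M1) and (M2) hold by construction. Condition (M3) holds with equality.

### 4.2. No rule has all three sorts in C

Let V(T) = Cand. The interpretation depends only on ρ. Impose (M1), and for normal types with sort in C define:

- ⟨x N₁…N_n⟩_ρ = ρ(x), for x in Γ;
- ⟨T⟩_ρ = H_Ω, for sorts and the other neutral types;
- ⟨Πx:A.B⟩_ρ = the set of F ∈ H_Ω such that FN ∈ ⟨B⟩_{ρ[x ↦ v]} whenever N ∈ ⟨A⟩_ρ, v ∈ Cand and FN is ready.

Only (M3) needs proof. Let B be a normal type, possibly with further variables declared after x, such that B′ = nf(B[N/x]) exists. We claim that there are v₋ and v₊ with

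⟨B⟩_{ρ[x ↦ v₋]} ⊆ ⟨B′⟩_ρ ⊆ ⟨B⟩_{ρ[x ↦ v₊]} for all ρ.

Induct on B. If B has no sort in C, is a sort, or is neutral with head other than x, any values work. If its head is x, take the least and greatest candidates.

Otherwise B is a product with sort in C, and at most one of its two children has sort in C. If there is such a child, use its values, exchanging them if it is the domain. If there is none, any values work.

### 4.3. C satisfies (O1)

Now no component of G_C satisfies both (O2) and (O3).

Put Q = Pos(C), and let Q₀ be the set of vertices with a path in G_C to Dom(C). No sort in Q₀ is outer. A non-mixed vertex of Q₀ is *purely even* or *purely odd*, according to the parity of these paths. We apply these words to types through their sorts, and to the values of a term through its level.

Two facts follow from the definitions.

**(G1)** If (i,j,k) ∈ R, j ∈ Q and k ∈ Q₀, then j ∈ Q₀, and either i ∈ Q₀ or i ∉ Q.

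**(G2)** A sort in Dom(C) is in Q₀ or outside Q, and it is never purely odd.

#### Values

An *argument list* for an Ω-type T is a sequence N₁,…,N_n of Ω-terms, taken up to conversion, for which there are normal types T₀,…,T_n with

T₀ = nf(T), T_{m−1} = Πx:A_m.B_m, N_m : A_m, T_m = nf(B_m[N_m/x]),

and such that T_n is itself a sort belonging to C. If n ≥ 1, we also require the sort of T to be in Q₀. A type without a normal form has no argument lists.

An *observation* is an argument list together with values v_m ∈ V(A_m). Let O(T) be the set of observations. We shall define V(T) as a set of functions O(T) → Cand that contains the constant functions.

If the sort of T is outside Q₀, or T is a top sort, there is at most the empty observation. In this case let V(T) consist of all functions. If the sort of T is outside Q, then O(T) is empty and V(T) is a singleton.

For n ≥ 1, the sorts of T_n,…,T₀ form a positive path in G_C. So each A_m with sort in Q has an odd path in G_C to the sort of T. Apart from positions with sort outside Q, it follows that:

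- mixed types have mixed arguments;
- purely even types have purely odd or mixed arguments;
- purely odd types have purely even or mixed arguments.

*Mixed types.* Let V(T) consist of all functions O(T) → Cand. We check that this recursion is well founded.

Let D be the component of G_C containing the sort of T. For a normal type E, put δ(E) = 1 + δ(A) + δ(B) if E = Πx:A.B has sort in D, and δ(E) = 0 otherwise. We recurse first on D, in the reachability order, and then on δ(nf(T)).

Suppose that A_m also has sort in D. Then T₀,…,T_{m−1} have sorts in D, and D contains a negative edge. Since D is mixed, we have Pos(D) ∩ Dom(D) = ∅.

For l < m, the variable x bound in T_{l−1} = Πx:A_l.B_l has level in Dom(D). By (L), it heads no neutral type with sort in D. Induction on B_l therefore gives δ(T_l) = δ(B_l) < δ(T_{l−1}). Hence δ(A_m) < δ(T_{m−1}) ≤ δ(T₀), as required.

*Pure types.* We build sets W_n(T) for purely odd T and Z_n(T) for purely even T. Start with W₀(T) = ∅.

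- For purely even T, let O_n(T) consist of the observations formed with values from W_n at the purely odd positions. Let Z_n(T) be the set of all functions O_n(T) → Cand.
- For purely odd T, let W_{n+1}(T) be the set of all Cand-valued functions on the observations formed with values from Z_n at the purely even positions.

An inclusion W_n ⊆ W_{n+1} gives a surjective restriction map Z_{n+1} → Z_n. Composing with it gives an injection W_{n+1} → W_{n+2}, which we treat as an inclusion.

For purely odd T, put V(T) = ⋃ W_n(T). For purely even T we then have O(T) = ⋃ O_n(T), and we let V(T) consist of all functions O(T) → Cand. Write f ∼_n g when two such functions agree on O_n(T).

The restriction maps V(T) → Z_n(T) are surjective and compatible with one another. So, for purely odd T, the set W_{n+1}(T) is identified with the set of functions O(T) → Cand that are unchanged when purely even values are replaced by ∼_n-equivalent ones.

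In all cases, (G1) gives the following description. If T has sort in Q₀ and nf(T) = Πx:A.B, then

O(T) = { (N,v)·o : N : A, v ∈ V(A), o ∈ O(B[N/x]) }.  (2)

#### Interpretation

For every term M : T over Ω,Γ and every environment e, we define ⟦M⟧_e ∈ V(Tσ) by recursion on M. For a type A with sort in C, let ⟨A⟩_e be the value of ⟦A⟧_e at the empty observation. For other types, let ⟨A⟩_e = H_Ω.

- ⟦x⟧_e = ρ(x), for x in Γ.
- For a product with sort in C, ⟨Πx:A.B⟩_e is the set of F ∈ H_Ω such that FN ∈ ⟨B⟩_{e[x ↦ N,v]} whenever N : Aσ, N ∈ ⟨A⟩_e, v ∈ V(Aσ) and FN is ready.
- ⟦λx:A.L⟧_e((N,v)·o) = ⟦L⟧_{e[x ↦ N,v]}(o), if N is convertible to an element of ⟨A⟩_e.
- ⟦FN⟧_e(o) = ⟦F⟧_e((Nσ, ⟦N⟧_e)·o), if this sequence is an observation for the type of Fσ.
- In all remaining cases, the value at an observation is H_Ω.

These clauses depend on σ only up to conversion. They satisfy (M1) and (M2). But we must check, along with the recursion, that purely odd values lie in some W_n.

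Call two values of the same type *(n,m)-close* in the following cases:

- the type is purely odd, and they are equal and lie in W_n;
- the type is purely even, and they are ∼_m-equivalent;
- the type is neither, and they are equal.

Extend closeness componentwise to environments with the same σ, and to observations with the same argument list. Closeness is preserved by increasing n or decreasing m.

**Lemma 4.** The interpretation of M is well defined. For each n ≥ 1 there is m = m(M,n) such that ⟦M⟧_e(o) = ⟦M⟧_{e′}(o′) whenever e, e′ and o, o′ are (n,m)-close.

*Proof.* For (n,m)-close environments e and e′, the stated equality has these consequences:

- if the level of M is purely odd, then ⟦M⟧_e = ⟦M⟧_{e′} ∈ W_{m+1};
- if it is purely even, then ⟦M⟧_e ∼_n ⟦M⟧_{e′};
- otherwise ⟦M⟧_e = ⟦M⟧_{e′}.

Every environment is close to itself for large n. So the equality for M also proves ⟦M⟧_e ∈ V(Tσ). We prove it by induction on M.

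For variables and sorts, take m = n. For a binder, take the maximum of the bounds for its two children. In an abstraction, the first value simply moves from the observation to the environment. In a product Πx:A.B, the value v matters only if the sort of B is in C. Then x is not purely odd, by (G2), so v is close to itself.

For FN with N of purely odd level, put m₁ = m(N,n) and take

m = max(m₁, m(F, max(n, m₁+1))).

For any other application, put m₁ = m(F,n) and take

m = max(m₁, m(N, max(n, m₁))).

In both cases, the consequences listed above for N make the two extended observations close enough to apply the induction hypothesis for F. ∎

Structural induction on L, allowing further declarations after x, gives

⟦L[N/x]⟧_e = ⟦L⟧_{e[x ↦ Nσ, ⟦N⟧_e]}.  (3)

#### Verification of (M3)

The interpretation need not be invariant under every β-step. We show that it is invariant under the steps that (M3) requires.

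Call a term *opaque* if it has a level outside Q. Its type then has no observations. If F is opaque, so is FN.

Call M *tame* if, in every redex of M that does not lie within an opaque subterm, the abstraction has level in Q₀. Here a subterm counts as lying within itself. Normal terms are tame.

*Substitution.* If L and N are tame and the level of x is in Q₀ or outside Q, then L[N/x] is tame. Indeed, a new redex comes from a subterm xU. Either its abstraction has level in Q₀, or the redex is opaque.

*Reduction.* Reducts of tame terms are tame. A step within an opaque subterm creates redexes only within opaque subterms. Any other step contracts a redex whose rule (i,j,k) has j ∈ Q and k ∈ Q₀. By (G1) and the substitution property, its contractum is tame. If the contractum becomes the abstraction of a new redex, its level is j ∈ Q₀.

**Lemma 5.** Suppose that all terms of height at most h are sound. If M is tame of height at most h, e is valid, and M ⟶ M′, then ⟦M⟧_e = ⟦M′⟧_e. Consequently ⟦M⟧_e = ⟦nf(M)⟧_e.

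*Proof.* Induct on height, for all Γ and e. We may assume that the type of Mσ has an observation. Then M is not opaque, so its immediate subterms are tame.

For a step in a proper subterm, apply the induction hypothesis in the defining clause. We must check that the environments used under a binder x:A are valid, after replacing the argument by a convertible term if necessary. By induction, ⟨A⟩_e = ⟨nf(A)⟩_e. Also, the level of x has an edge into C or Q₀, so it is not outer. This gives validity.

For a root step, let M = (λx:A.L)N. The abstraction has level in Q₀. It is sound, so its instance under σ is in H_Ω, and the type of that instance has a normal form. Thus (2) applies, and the side condition of the application clause holds.

The term N is sound too. Using the induction hypothesis for A, we get Nσ ∈ ⟨nf(A)⟩_e = ⟨A⟩_e. So the side condition of the abstraction clause holds as well. Equation (3) now gives the result. ∎

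In the situation of (M3), the level of x is in Dom(C). By (G2), B[N/x] is tame. Take v = ⟦N⟧_e. Equation (3) and Lemma 5 give (M3) with equality. This completes the proof of Proposition A. ∎

## 5. Proof of Proposition B

Extend P to a functional PTS P^# as follows. Add sorts τ and τ′, the axiom τ : τ′, and axioms s : τ for the top sorts s of P. For each pair (i,j) that has no rule in P, add (i,j,τ′) if τ′ ∈ {i,j}, and (i,j,τ) otherwise. Every pair of sorts now has a rule.

*P^# has no obstruction.* All new edges end in τ or τ′, and no path leads from a new sort to S. The new components are {τ} and {τ′}. For either of them, the only possible D is {τ′}, and Pos({τ′}) is empty.

For X ⊆ S, the sets Dom(X) and Pos(X) ∩ S are unchanged. So if C is an old component, all mixed vertices lie in S, and an obstruction (C,D) would already be an obstruction of P. By Proposition A, P^# terminates.

Let I_a = λX:a.X. For s ∈ S ∪ {τ}, translate a term t of λΠ_P to t^s by the replacements

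- Type ↦ s, U_a ↦ a, ȧ ↦ a, ε_a ↦ I_a;
- π_{ijk} ↦ λX:i. λY:(I_i X → j). Πx:I_i X. I_j (Y x).

The translation commutes with substitution. A β-step becomes one β-step, and the two rewrite rules become one and three β-steps respectively.

We use the usual stratification of typable terms into kinds, type families and objects, which holds by confluence (see [F]). Kinds have the form Πx₁:A₁…Πx_n:A_n.Type. The symbol Type occurs in no family or object, so their translations do not depend on s.

Let Γ* translate each declared type with s = τ. We show by induction on derivations that Γ* is well formed and that:

- if Γ ⊢ K : Kind, then K^s has a sort in Γ* for *every* s ∈ S ∪ {τ};
- if Γ ⊢ t : T with T ≠ Kind, then Γ* ⊢ t^τ : T^s for *some* s ∈ S ∪ {τ}.

Every sort in S ∪ {τ} has a type, which handles Type : Kind. For a variable, take s = τ. For U_a, take s to be the type of a in P^#. For ε_a, take s = a. The other constants are typed by the corresponding axiom or rule of P.

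Products and abstractions can be formed because every pair of sorts has a rule. A product of two types with sorts in S ∪ {τ} again has its sort in that set. Application uses substitution, and the fact that the domain is independent of s. For conversion from T to T′, we have T^s ≡ T′^s, and T′^s has a sort by induction.

So an infinite reduction from a typable term of λΠ_P would give one from a typable term of P^#. ∎

## 6. Proof of Proposition C

Let (C,D) be an obstruction. Form P⁺ by adding, for each top sort s of P, a new sort s′ and the axiom s : s′. Graph notions still refer to P.

We construct a term of P⁺ with no normal form. The component C supplies a classical logic, and D supplies enough polymorphism for a form of the Girard–Burali-Forti paradox [G].

### 6.1. The context

Declare type variables ι_s : s and ⊥_s : s for the sorts s of P. A *simple type* is a well-formed type built from these variables by arrows. Give it a classical truth value, with every ι_s true and every ⊥_s false.

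Declare a variable of each true simple type. We write d for the variable of type ι_s, whatever s is. Only finitely many of these declarations will be used. Call the resulting context Γ₀.

*No normal term has a false simple type.* We prove this by induction on the term, allowing any further variables of true simple types in the context. Sorts, products and type variables do not have simple types.

For an abstraction of type A → B, either A is false or the induction hypothesis shows that B is true. For a neutral term, the head has a true type. The arguments have true types by induction, so the result does too.

By subject reduction, it therefore suffices to inhabit some ⊥_j in Γ₀.

### 6.2. Classical logic

A *formula* is a type with sort in C. For Γ extending Γ₀, write Γ ⊢ A when A is inhabited. Let J be the set of j such that (i,j,k) ∈ R for some i, k ∈ C.

*If one ⊥_j with j ∈ J is inhabited, then all are.* Indeed, ι_i → ⊥_j is then an inhabited false simple type of sort k. The existence of such a type A propagates along every edge of C, as follows.

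- Along the positive edge of a rule (i′,j′,k′), use ι_{i′} → A.
- Along its negative edge, A → ⊥_{j′} is true and so has a declared inhabitant. This inhabits ⊥_{j′}, and hence ι_{i′} → ⊥_{j′}.

Strong connectivity proves the claim. Write Γ ⊢ ⊥ for this common condition.

*Transport* a formula A along a path in C by applying A ↦ (ι_i → A) at positive edges and A ↦ (A → ⊥_j) at negative edges. Here (i,j,k) is the rule labelling the edge.

From each sort of C, fix a path in C with exactly one negative edge. Let ¬A be the transport of A along it. Then

Γ ⊢ ¬A if and only if Γ, A ⊢ ⊥.

Up to interderivability, a positive step is the identity, a negative step is ¬, and ¬¬¬A is ¬A.

By (O1), any two sorts of C are joined by a path with a nonzero even number of negative edges. Fix such paths, and let [A]_b be the resulting transport of A to the sort b. It is interderivable with ¬¬A. Define

- A ⇒ B as [A]_i → [B]_j, using a fixed rule (i,j,k) inside C;
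- ∀x:T.B as Πx:T.[B]_j, when the sort i of T is in Dom(C), using a fixed rule (i,j,k) with j, k ∈ C.

These operations depend only on sorts, so they commute with substitution.

Say that A is *provable*, written Γ ⊩ A, if Γ ⊢ ¬¬A. Hypotheses are provable. Cut is valid: if Γ ⊩ A and Γ, A ⊩ B, then assuming ¬B gives ¬A, and hence ⊥.

Abstraction, application and cut give the introduction and elimination rules for ⇒ and ∀. If A and ¬A are both provable, then Γ ⊢ ⊥, which gives the negation rules. Double negation elimination follows from the triple negation law.

Thus ⊩ obeys classical natural deduction. Define the other connectives and ∃ as usual. From now on, displayed equivalences are provable ones. Our goal is to prove a contradiction.

### 6.3. Predicates

For q ∈ Pos(C), a positive path from some s⁺ with s ∈ C gives a type

Prop_q = ι → … → ι → s

of sort q. We omit the subscripts of ι.

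For a formula A, let enc(A) : Prop_q be [A]_s under dummy abstractions. For p : Prop_q, let dec(p) = p d…d. Then dec(enc(A)) ⇔ A.

For a path γ in G_C starting at the sort of a type T, define γ(T) by applying T ↦ (ι_i → T) at positive edges and T ↦ (T → Prop_j) at negative edges. The definition of G_C ensures that Prop_j exists.

**Lemma 6.** Let t : T and z : γ(T).

- If γ is odd, there are a formula t ∈ z and, for each formula φ(t), a term {t | φ} : γ(T), such that t ∈ {t | φ} ⇔ φ(t).
- If γ is even, there are a term ⌈t⌉ : γ(T) and, for each formula φ(t), a formula φ^γ(z), such that φ^γ(⌈t⌉) ⇔ φ(t).

The constructions commute with substitution for parameters.

*Proof.* Induct on the path. For the empty path, take ⌈t⌉ = t and φ^γ = φ. At a positive edge, add a dummy abstraction to the terms and replace z by z d in the formulas.

At a negative edge following an even path γ, put

{t | φ} = λz. enc(φ^γ(z)) and (t ∈ w) = dec(w ⌈t⌉).

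At a negative edge following an odd path, put ⌈t⌉ = λz. enc(t ∈ z), and take dec(w {t | φ}) as the new formula in w.

In each case, β-conversion and dec(enc(A)) ⇔ A reduce the claim to the induction hypothesis. ∎

The lemma does not require a quantifier over T. Its equivalences have t as a free variable, for which any term may be substituted.

### 6.4. Three levels of sets

By (O2), there are a sort a ∈ D, a rule (i,j,k) with j, k ∈ D, and a positive path from a⁺ to i. This path gives a type κ = ι → … → ι → a of sort i.

Every vertex of D starts an odd path within D. Choose consecutive paths within D as follows:

- α, from k to a;
- γ₀, of the same parity as α;
- odd paths γ₁, γ₂, γ₃;
- an odd path γ₄ ending at j.

To see that the last choice is possible, take any path γ₄ to j. If it is even, then αγ₀γ₁γ₂γ₃γ₄ followed by the positive edge j → k is an odd closed path through j. Appending this cycle, started at j, corrects the parity of γ₄.

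For a type X of sort a, put T₀(X) = γ₀(X) and T_{n+1}(X) = γ_{n+1}(T_n(X)) for n ≤ 3. For n ≤ 2, let Y_n(X) be the image of T_n(X) along a fixed odd path to Dom(C). Such a path exists by (O3). **We may quantify over each Y_n(X).**

The rest of this subsection is uniform in X, which we omit.

Both T_{n+1} and Y_n are types of predicates on T_n, in the sense of Lemma 6. For y : Y_n and w : T_{n+1}, define

f(y) = {t | t ∈ y} : T_{n+1}, g(w) = {t | t ∈ w} : Y_n, r(y) = g(f(y)).

Then t ∈ r(y) ⇔ t ∈ y.

For n ≤ 1, y : Y_n and z : Y_{n+1}, write y ∈′ z for f(y) ∈ z. Put [y | φ] = {w | φ(g(w))} : Y_{n+1}. Then

y ∈′ [y | φ] ⇔ φ(r(y)).  (4)

Define equalities and a membership relation E by

- y =₀ y′ iff ∀z:Y₁. (∀x:Y₀. x ∈′ z ⇔ r(x) ∈′ z) ⇒ (y ∈′ z ⇔ y′ ∈′ z);
- y E z iff ∃y′:Y_n. y =_n y′ ∧ y′ ∈′ z;
- z =_{n+1} z′ iff ∀y:Y_n. y E z ⇔ y E z′.

Each =_n is an equivalence relation, and E respects these relations. Also r(y) =_n y. For n = 0 this holds by definition, and for n > 0 it follows from t ∈ r(y) ⇔ t ∈ y.

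Call φ(y) *extensional* if it provably respects =_n. For such φ, equation (4) gives the comprehension principle

y E [y | φ] ⇔ φ(y).  (5)

On Y₀, a formula φ is extensional as soon as φ(r(y)) ⇔ φ(y) for all y. To see this, use z = [y | φ] in the definition of =₀. In particular, t ∈ y is extensional in y : Y₀.

Define strict inclusion ⊊ on Y₁ using E. For c : Y₂ and b : Y₁, put

c↾b = [b′ | b′ E c ∧ b′ ⊊ b].

Write c′ ≺ c if c′ =₂ c↾b for some b E c. By (5), the relation ≺ is extensional and transitive.

### 6.5. The contradiction

The type T₄(X) has sort j. So we can form

Θ = Πξ:κ. T₄(ξ d…d), of sort k, and U = α(Θ), of sort a.

Let X̂ : κ be X under dummy abstractions. For v : Θ and c : Y₂(X), write v ⊨_X c for f(c) ∈ v X̂.

For a formula φ(X,c), where X is a type variable, put

v_φ = λξ:κ. {w | φ(ξ d…d, g(w))} : Θ.

Then v_φ ⊨_X c ⇔ φ(X, r(c)).

The type T₀(U) is the image of Θ along the even path αγ₀. Apply Lemma 6 to the formula ψ(v) = (v ⊨_X c), and put

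Φ_X(c) = {t | ψ^{αγ₀}(t)} : Y₀(U).

We obtain

⌈v_φ⌉ ∈ Φ_X(c) ⇔ φ(X, r(c)).  (6)

From now on Y_n means Y_n(U), and Φ means Φ_U.

Call z : Y₁ *stable* if c =₂ c′ implies Φ(c) E z ⇔ Φ(c′) E z, for all c and c′. Write y ≈ y′ if y and y′ belong to the same stable sets. This is an equivalence relation implied by =₀. Moreover, c =₂ c′ implies Φ(c) ≈ Φ(c′).

Define a relation on Y₀, invariant under ≈, by

y < x iff ∃c, c′. c′ ≺ c ∧ y ≈ Φ(c′) ∧ x ≈ Φ(c).

We claim that

y < Φ(c) ⇔ ∃c′ ≺ c. y ≈ Φ(c′).  (7)

Fix y, and let φ(X,c) be the formula ∃c′:Y₂(X). c′ ≺ c ∧ y ≈ Φ_X(c′). Then φ(U,c) is extensional in c. For z = [x | ⌈v_φ⌉ ∈ x], equations (5) and (6) give

Φ(c) E z ⇔ φ(U,c).

So z is stable. Hence Φ(c) ≈ Φ(c₁) implies φ(U,c) ⇔ φ(U,c₁), which proves (7). It follows from (7) that < is transitive.

Call a set z : Y₁ *progressive* if it contains every element all of whose <-predecessors it contains. Let WF(y) say that y belongs to every progressive set.

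By (5), well-founded induction on WF is available for extensional formulas. As usual, WF(y) holds exactly when all predecessors of y satisfy WF. Hence WF respects ≈. Also, < is irreflexive on WF.

Put

- ↓y = [x | x < y ∨ x ≈ y];
- Λ = [b | ∃y. WF(y) ∧ b =₁ ↓y];
- h(y) = Φ(Λ↾↓y).

If y =₀ y′, then h(y) ≈ h(y′). So the formulas WF(h(y)) and h(y) < y are extensional.

For y in WF, transitivity and irreflexivity give ↓x ⊊ ↓y ⇔ x < y. Thus the ≺-predecessors of Λ↾↓y are, up to =₂, the sets Λ↾↓x with x < y. By (7),

w < h(y) ⇔ ∃x < y. w ≈ h(x), for y in WF,  (8)

w < Φ(Λ) ⇔ ∃x. WF(x) ∧ w ≈ h(x).  (9)

By induction and (8), h maps WF into WF. By (9), the element ω = Φ(Λ) is therefore in WF. By (9) again, h(ω) < ω.

But no y in WF satisfies h(y) < y. Indeed, if h(y) < y, then (8) gives h(h(y)) < h(y), contradicting the induction hypothesis at h(y).

This is a provable contradiction. So Γ₀ ⊢ M : ⊥_j for some term M and some j ∈ J. By Section 6.1, M has no normal form.

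### 6.6. Transfer to P and λΠ_P

Suppose that all sorts of P are inhabited. The construction of M used only that ι_s and ⊥_s are types of sort s, and the new axioms served only to declare them. For each top sort s, replace these two variables by a P-type of sort s, in a suitably enlarged context. This gives a term typable in P that is a substitution instance of M. It has an infinite reduction.

In general, the results of [CD] recalled in Section 1 show that |M| is typable in λΠ_{P⁺} and has an infinite reduction. For each top sort s of P, this calculus has three additional constants U_{s′}, ε_{s′} and ṡ, and one additional rule ε_{s′} ṡ ⟶ U_s.

Treat U_{s′} and ṡ as context variables, and replace ε_{s′} by λx:U_{s′}. U_s. The additional rule becomes a β-step. So both typability and the infinite reduction transfer to λΠ_P.

This proves Proposition C and completes the proof of the Main Theorem. ∎
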